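\documentclass{svjour3}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Encrypted quantum correlations under particle loss: Classification of the states and limits on their local dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Each particle of a Greenberger-Horne-Zeilinger state holds the key to the entanglement of the others, so a single loss is fatal. We consider pure $N$-particle states that stay entangled after any $m$ losses, while any $m+1$ particles hold the key. We determine their general form for $N\geq 2m+4$. It follows that no qubit state in this range tolerates any loss, which answers the open question of whether $m$-resistant qubit states always exist. Qubits do suffice once $m$ slightly exceeds $0.7N$. For $2\leq m\leq N-2$, the smallest number of levels per particle lies between $(N-1)/(m+1)$ and $17[N/(m+1)]^{3/2}$, whereas the previous general construction can need exponentially many. We find this number exactly for $m=1$ and, at large $N$, for $m=2$. For $1\leq m<N/3$, a number of levels of order $N$ is necessary and sufficient for the survivors to restore a perfect ``delayed-choice'' experiment with certainty.
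\end{abstract}

\section{Introduction}
In a quantum eraser, the basis in which one particle is measured decides whether interference can be recovered from data taken on another \cite{Scully,Ma}. Gessner and Smerzi \cite{GS} interpreted this effect as encryption. One particle of a Greenberger-Horne-Zeilinger (GHZ) state controls, by ``delayed choice'', the quantum statistics, the nonlocality or the phase sensitivity of the others. The scheme works because the other particles are left in a fully separable state. As those authors noted, the same property makes it fail when any particle is lost.

A version with a threshold calls for the \emph{$m$-resistant} states of Quinta, Andr\'e, Burchardt and \.Zyczkowski \cite{Quinta}. These pure states are entangled after the loss of any $m$ particles and fully separable after the loss of any $m+1$. For $m=0$ they are the generalized GHZ states \cite{Thapliyal}. Other qubit examples are known for $m\geq N-5$ at large $N$, and for a few small $N$ \cite{Quinta,Zhang,Han}. For $m\leq N/2-1$, classical codes give examples whose number of levels per particle is of order $N$ \cite{Quinta,Zhang}. Quinta and Andr\'e recently proved existence for all $N$ and $m$, using $\binom{N}{m}+\binom{N-1}{m}$ levels \cite{QA}. They left open whether qubits always suffice, and what the smallest local dimension is. Nonexistence has been shown within restricted families, such as stabilizer states of up to seven qubits \cite{Han}.

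Here we derive the general form of these states whenever $N\geq 2m+4$, and use it to bound their local dimension and their surviving entanglement. We begin with a protocol that makes the experiments of Ref.~\cite{GS} tolerant to loss. The classification then shows that its dimension is optimal up to a constant and that qubits are excluded. Finally, we construct $m$-resistant states with few levels for all $N$ and $m$, and show that rules other than a common threshold can force an exponential dimension.

\section{Results and Discussion}
\textit{Encryption with a threshold.---}Let $\ket{\psi}$ be a state of $N$ particles with at most $d$ levels each. For a set $S$ of particles, $\rho_S$ is the reduced state and $\bar S$ is the complement. ``Entangled'' means not fully separable. We call $A$ a \emph{key} if $\rho_{\bar A}$ is fully separable. Thus $\ket{\psi}$ is $m$-resistant, with $0\leq m\leq N-2$, if every set of
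\begin{align}
k=m+1
\end{align}
particles is a key and no set of $m$ particles is. It is \emph{strongly} $m$-resistant if the survivors of any $m$ losses are moreover genuinely multipartite entangled \cite{Zhang}. We denote by $d(N,m)$ the smallest $d$ that admits an $m$-resistant state.

Consider a superposition of products of unit vectors,
\begin{align}\label{eq:code}
\ket{\psi}=\sum_{x=1}^R\sqrt{p_x}\,\ket{v_x^1}\otimes\cdots\otimes\ket{v_x^N},\qquad p_x>0 .
\end{align}
The \emph{overlap set} of two branches $x\neq y$ is $O(x,y)=\{s:\langle v_x^s|v_y^s\rangle\neq0\}$. We call~(\ref{eq:code}) a \emph{code state} if all overlap sets have at most $m$ elements. The vectors of a given particle need not belong to one basis. With $\ket{v_x^S}=\bigotimes_{s\in S}\ket{v_x^s}$, the loss of a set $L$ leaves
\begin{align}\label{eq:loss}
\rho_{\bar L}=\sum_{x,y}\sqrt{p_xp_y}\,\langle v_y^L|v_x^L\rangle\,\ket{v_x^{\bar L}}\bra{v_y^{\bar L}} .
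\end{align}
A term with $x\neq y$ is present only if $L\subseteq O(x,y)$. Any $k$ particles of a code state therefore form a key. If a code state is $m$-resistant, every set of $m$ particles must equal an overlap set, so that
\begin{align}\label{eq:count}
\binom{R}{2}\geq\binom{N}{m}.
\end{align}

\textit{``Delayed choice'' after particle loss.---}Our first example uses a Reed-Solomon state. Such states are familiar from the sharing of secrets and of entanglement \cite{Cleve,Khanian}, and their $m$-resistance is known \cite{Quinta}. We show that in characteristic two they can be decoded by single-particle measurements.

\begin{theorem}\label{thm:protocol}
Let $N\geq3m+1$ and $d=2^{\lceil\log_2N\rceil}<2N$. There is a state in which any $m+1$ particles form a key and which has the following property. After the loss of any known set of at most $m$ particles, local operations and one round of public communication yield, with certainty, a qubit GHZ state of all survivors.
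\end{theorem}

\noindent\textit{Proof.} Choose distinct elements $t_1,\dots,t_N$ of the field $\mathbb{F}_d$ and let
\begin{align}
\ket{\psi}\propto\sum_{\deg f\leq m}\ket{f(t_1)}\otimes\cdots\otimes\ket{f(t_N)},
\end{align}
where $f$ runs over polynomials. Distinct polynomials agree in at most $m$ points, so this is a code state. Given the lost set $L$, put $g(t)=\prod_{s\in L}(t-t_s)$. For a survivor $s$ we have $g(t_s)\neq0$, and the pairs $\{u,u+g(t_s)\}$ partition $\mathbb{F}_d$. Each survivor measures which pair its level belongs to and announces the result.

If $f$ is compatible with all results, then so is $f+g$. If $f+h$ is compatible, then $h(t_s)\in\{0,g(t_s)\}$ in at least $2m+1$ points. Hence $h$ agrees with $0$ or with $g$ in $m+1$ points, and $h\in\{0,g\}$. Exactly two branches remain, and they coincide on $L$. The survivors compute them from the announcements and relabel $f(t_s)$ as $\uparrow$ and $f(t_s)+g(t_s)$ as $\downarrow$. \hfill$\square$

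Any survivor can now act as the control particle of Ref.~\cite{GS}. For example, it decides by ``delayed choice'' whether the others reach the Heisenberg limit $(\Delta\theta)^2=(N-|L|-1)^{-2}$. Measuring $\sigma_x$ on all but three survivors gives the state needed for conditional quantum statistics and nonlocality. The protection covers losses during distribution and storage, but not losses after the decoding.

\textit{General form of the encrypted states.---}To see whether fewer levels would do, we need to know all states with the required keys.

\begin{theorem}\label{thm:form}
Let $N\geq2m+4$. Every set of $m+1$ particles of a pure state is a key if and only if the state is a code state.
\end{theorem}

For $m=0$ this is Thapliyal's theorem \cite{Thapliyal}. The lemma below is closely related to the description of tripartite states with two separable marginals \cite{Thapliyal,Hayashi}. The new step is to show that overlapping keys produce the same decomposition.

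Let $A$ be a key. Write $\rho_{\bar A}$ as a finite mixture of distinct pure product states, labeled by tuples $x=(x_s)_{s\notin A}$ of rays. This ensemble can be prepared by a measurement on $A$ \cite{HJW}. That is, there are nonzero operators $E_x^A\geq0$ on $A$, summing to the projector onto the support of $\rho_A$, such that
\begin{align}\label{eq:steer}
E_x^A\ket{\psi}=\ket{\alpha_x}_A\otimes\bigotimes_{s\notin A}\ket{x_s},\qquad \ket{\alpha_x}\neq0 .
\end{align}
We fix one such measurement for each key. For $s\notin A$ and a ray $r$, let $E^A_{s,r}$ be the sum of the $E_x^A$ with $x_s=r$. In the vector $E^A_{s,r}\ket{\psi}$, particle $s$ factors out in the state $r$.

\begin{lemma}\label{lem:keys}
If $A$ and $B$ are disjoint keys and $s\notin A\cup B$, then
\begin{align}\label{eq:agree}
E^A_{s,r}\ket{\psi}=E^B_{s,r}\ket{\psi}
\end{align}
for all $r$, and the $E^A_{s,r}$ with different $r$ are mutually orthogonal projectors.
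\end{lemma}

\noindent\textit{Proof.} The operators $E^A_{s,r}$ and $E^B_{s,r'}$ commute and do not act on $s$. In $E^A_{s,r}E^B_{s,r'}\ket{\psi}$, particle $s$ is therefore both in $r$ and in $r'$, so this vector vanishes unless $r=r'$. Summing over either index shows that both sides of~(\ref{eq:agree}) equal $E^A_{s,r}E^B_{s,r}\ket{\psi}$. For $r\neq r'$ it follows that $E^A_{s,r}E^A_{s,r'}\ket{\psi}=0$. The operators live on the support of $\rho_A$, so $E^A_{s,r}E^A_{s,r'}=0$. Since they sum to a projector, each is a projector. \hfill$\square$

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:form}.} One direction follows from Eq.~(\ref{eq:loss}). For the other, recall that $N\geq2k+2$ and let $|A|=k$. The lemma applies to every $s\notin A$. Because $E_x^A\leq E^A_{s,x_s}$ and distinct tuples differ at some $s$, the $E_x^A$ have orthogonal ranges. They are thus projectors, the $\ket{\alpha_x}$ are orthogonal, and
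\begin{align}\label{eq:product}
E_x^A=\prod_{s\notin A}E^A_{s,x_s},
\end{align}
with commuting factors.

We claim that the set of vectors $\{E_x^A\ket{\psi}\}_x$ does not depend on $A$. It suffices to compare $A$ with a set $A'$ in which one particle $a\in A$ is replaced by $c\notin A$. Let $D=A\cup A'$, and let $\mathcal{V}$ be the support of $\rho_D$. It consists of the partial inner products $\langle\eta|\psi\rangle$ with vectors $\ket{\eta}$ on $\bar D$.

(i) For every $s$ there is a key $B$ disjoint from $D\cup\{s\}$, since $|D|=k+1$. For $s\notin A$, Eq.~(\ref{eq:agree}) gives
\begin{align}
E^A_{s,r}\langle\eta|\psi\rangle=\bra{\eta}E^B_{s,r}\ket{\psi}\in\mathcal{V},
\end{align}
and likewise for $A'$. Hence all $E^A_{s,r}$ and $E^{A'}_{s,r}$ preserve $\mathcal{V}$. For $s\notin D$ they coincide on $\mathcal{V}$, because the same $B$ serves for both.

(ii) The state $\rho_D$ is fully separable, so $\mathcal{V}$ is spanned by product vectors $\ket{\phi}=\bigotimes_{s\in D}\ket{\phi_s}$. The operator $E^A_{c,r}$ maps $\mathcal{V}$ to vectors with particle $c$ in the state $r$, yet it does not act on $c$. It therefore annihilates $\ket{\phi}$ unless $r$ is the ray of $\ket{\phi_c}$. By completeness it fixes $\ket{\phi}$ in that case. The same reasoning applies to $E^{A'}_{a,r'}$. These two operators thus have a spanning set of common eigenvectors and commute on $\mathcal{V}$.

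By (i), (ii) and Eq.~(\ref{eq:product}), every $E_x^A$ commutes on $\mathcal{V}$ with every $E_y^{A'}$. By Eq.~(\ref{eq:steer}), $E_x^A\mathcal{V}$ is spanned by $\ket{\alpha_x}\otimes\ket{x_c}$, and similarly for $A'$. We have obtained two commuting resolutions of the identity on $\mathcal{V}$ into projectors of rank one. Commuting projectors of rank one are equal or orthogonal, so the resolutions coincide. This proves the claim.

Every particle lies outside some $A$, so each of the common vectors $E_x^A\ket{\psi}$ is a product over all $N$ particles. Their sum is $\ket{\psi}$. Their factors on any $k$ particles are orthogonal, so no overlap set has more than $m$ elements. \hfill$\square$

\medskip
\textit{How many levels are needed.---}Counting arguments from coding theory now apply to arbitrary quantum states.

\begin{theorem}\label{thm:lower}
Let $m\geq1$ and $N\geq2m+4$.
\begin{itemize}
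\item[(a)] $d(N,1)$ is the smallest integer $d$ with $d(d+1)/2\geq N$.
\item[(b)] For $m\geq2$, $d(N,m)\geq(N+1)/(m+1)$. For all sufficiently large $N$, $d(N,2)=\lceil(N+1)/3\rceil$.
\item[(c)] No pure state of $N$ qubits is $m$-resistant.
\end{itemize}
\end{theorem}

\noindent\textit{Proof.} By Theorem~\ref{thm:form}, an $m$-resistant state is a code state and obeys~(\ref{eq:count}). Let $m=1$. If $R\leq d$, then~(\ref{eq:count}) gives $N\leq\binom{d+1}{2}$. Otherwise select $d+1$ branches. At every particle two of them overlap, and each pair overlaps at most once. Again $N\leq\binom{d+1}{2}$.

For $m\geq2$ we combine the arguments of Plotkin and Welch \cite{Plotkin,Welch}. The operator $\sum_x\ket{v_x^s}\bra{v_x^s}$ has trace $R$ and rank at most $d$, so the trace of its square is at least $R^2/d$. Summing over $s$,
\begin{align}
\frac{NR^2}{d}\leq\sum_{s}\sum_{x,y}|\langle v_x^s|v_y^s\rangle|^2\leq NR+mR(R-1).
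\end{align}
Thus $d\geq NR/[N+m(R-1)]$, which increases with $R$. Since $\binom{N}{m}\geq\binom{N}{2}$, Eq.~(\ref{eq:count}) gives $R\geq N$, and therefore $d(m+1)>N$. Both lower bounds exclude $d=2$, which proves (c).

For the matching constructions we use \emph{Armstrong codes} \cite{Katona}, which are the critical arrays of Ref.~\cite{Zhang}. In such a code, any two words agree in at most $m$ positions, and every set $L$ of $m$ positions is the agreement set of two words $x,y$. Superpose all words with equal amplitudes. After the loss of $L$, project each survivor $s$ onto the levels $x_s,y_s$. For $N\geq3m+1$, a word that passes agrees with $x$ or $y$ in $m+1$ positions and equals one of them. The result is a GHZ state, so the superposition is $m$-resistant.

For $m=1$ take $d+1$ words and assign a different pair of words to each position. At that position the pair shares one symbol and the other words use the remaining $d-1$ symbols once each \cite{Katona}. For $m=2$, Chee, Zhang and Zhang proved that Armstrong codes with $d$ symbols and length $3d-1$ exist for all $d\geq5$, with three possible exceptions \cite{Chee}. Deleting one or two positions gives the intermediate lengths. \hfill$\square$

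Together with the known examples \cite{Quinta,Han}, part (c) shows that $1$-resistant qubit states exist exactly for $N=3,4,5$. Moreover, the proof of (a) limits $1$-resistant qubit \emph{code} states to $N\leq3$. The five-qubit example of Ref.~\cite{Han} is therefore not a code state, and the hypothesis of Theorem~\ref{thm:form} cannot be relaxed to $N\geq2m+3$.

\textit{How much entanglement survives.---}We quantify the surviving entanglement by $E_{\rm R}(\rho)=\min_\sigma D(\rho\|\sigma)$, the relative entropy in bits minimized over fully separable states. It does not increase on average under local operations and classical communication (LOCC) \cite{Vedral}, and it equals one for Bell and GHZ states. It thus bounds the probability of extracting either of them.

\begin{theorem}\label{thm:tradeoff}
Let $N\geq2m+4$, and let any $m+1$ particles of a pure state form a key. Suppose that $1\leq j\leq m$ and $M=\binom{N-m+j}{j}>d^j$. Then some set $L$ of $m$ particles satisfies
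\begin{align}\label{eq:tradeoff}
E_{\rm R}(\rho_{\bar L})\leq\log_2\frac{M-1}{M-d^j}.
\end{align}
In particular, if $m\geq1$ and LOCC yields a Bell or GHZ state with certainty after any $m$ losses, then
\begin{align}\label{eq:certain}
d\geq\frac{N-m+2}{2}.
\end{align}
\end{theorem}

The proof counts collisions, in the spirit of bounds on the share size in classical secret sharing \cite{Cascudo}.

\medskip
\noindent\textit{Proof.} Write the state as a code state and define $\tau_S=\sum_x\sqrt{p_x}\ket{v_x^S}\bra{v_x^S}$. The branches are orthonormal, so $\sum_xp_x=1$ and
\begin{align}
P(S):=\Tr\,\tau_S^2=1+\sum_{x\neq y}\sqrt{p_xp_y}\,|\langle v_x^S|v_y^S\rangle|^2 .
\end{align}
Fix a set $K$ of $m-j$ particles. It lies in $M$ sets $L$ of size $m$. A pair $x\neq y$ contributes to $P(L)$ for at most one of them, and contributes at least as much to $P(K)$. Choosing the $L$ with the smallest $P(L)$, we find
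\begin{align}
M[P(L)-1]\leq P(K)-1 .
\end{align}
On the other hand, $\tau_K$ is a partial trace of $\tau_L$. The Cauchy-Schwarz inequality gives
\begin{align}
P(K)=\Tr[(\tau_K\otimes I)\tau_L]\leq\sqrt{d^jP(K)P(L)},
\end{align}
so $P(K)\leq d^jP(L)$. Hence $P(L)\leq(M-1)/(M-d^j)$.

The vectors $\ket{v_x^{\bar L}}$ are orthonormal, and $\sigma=\sum_xp_x\ket{v_x^{\bar L}}\bra{v_x^{\bar L}}$ is fully separable. The relative entropy is at most the sandwiched R\'enyi divergence of order two \cite{Renyi}. With Eq.~(\ref{eq:loss}) we obtain
\begin{align}
D(\rho_{\bar L}\|\sigma)\leq\log_2\Tr\big[(\sigma^{-1/4}\rho_{\bar L}\,\sigma^{-1/4})^2\big]=\log_2P(L),
\end{align}
which proves~(\ref{eq:tradeoff}). The bound~(\ref{eq:certain}) is trivial if $d>N-m$. Otherwise the choice $j=1$ requires $(N-m)/(N-m+1-d)\geq2$, which is~(\ref{eq:certain}). \hfill$\square$

Wherever both theorems apply, deterministic decoding thus needs more than $N/3$ levels, and Theorem~\ref{thm:protocol} achieves it with fewer than $2N$. With far fewer levels the surviving entanglement is very weak. If $j=\min\{m,\lfloor(N-m)/(2d)\rfloor\}$ is positive, then $M\geq[(N-m)/j]^j\geq(2d)^j$, and~(\ref{eq:tradeoff}) gives $E_{\rm R}\leq2^{1-j}$.

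Both~(\ref{eq:tradeoff}) and~(\ref{eq:certain}) are attained for $m=1$, $d=2^\ell\geq4$ and $N=2d-1$. Label the particles by the nonzero vectors $s\in\mathbb{F}_2^{\ell+1}$, and the levels of particle $s$ by the pairs $\{u,u+s\}$. In the state $\sum_u\bigotimes_s\ket{\{u,u+s\}}$, two branches $u,u'$ overlap only at $s=u+u'$. If particle $g$ is lost, each survivor $s$ measures $u$ modulo the plane spanned by $s$ and $g$. These planes intersect in $\{0,g\}$. Only two branches $u$ and $u+g$ remain, and the survivors hold a GHZ state.

\textit{Constructions with few levels.---}If we ask only that genuine multipartite entanglement survive, the dimension can be bounded in terms of $N/k$ alone.

\begin{theorem}\label{thm:upper}
For all $1\leq m\leq N-2$ there is a strongly $m$-resistant state with $d\leq17[N/(m+1)]^{3/2}$.
\end{theorem}

For comparison, inserting the random Armstrong codes of Sali and Sz\'ekely \cite{Sali} into the construction of Ref.~\cite{Zhang} gives order $(N/k)^2$, for large $m\leq N/2-1$. We gain by using two mutually unbiased bases. The local flags below are inspired by Ref.~\cite{QA}, and strongly unequal amplitudes were used for pairwise entanglement in Ref.~\cite{Plesch}.

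We need a form of the G\"uhne-Seevinck criterion \cite{Guhne}. Let $\Uparrow$ and $\Downarrow$ be the all-up and all-down strings of two or more qubits. Every biseparable state, normalized or not, obeys
\begin{align}\label{eq:gme}
|\bra{\Uparrow}\rho\ket{\Downarrow}|\leq\frac12\sum_{u\neq\Uparrow,\Downarrow}\bra{u}\rho\ket{u}.
\end{align}
Indeed, a pure state that factorizes across a cut has amplitudes with $\phi_{\Uparrow\Uparrow}\phi_{\Downarrow\Downarrow}=\phi_{\Uparrow\Downarrow}\phi_{\Downarrow\Uparrow}$. The arithmetic-geometric mean inequality and convexity then give~(\ref{eq:gme}).

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:upper}.} Let $q=\lceil\sqrt2\,(eN/k)^{3/2}\rceil$. A word in $\{1,\dots,q\}^N$ agrees in $k$ or more positions with at most $\binom{N}{k}q^{N-k}$ words. Gilbert's greedy selection \cite{Gilbert} therefore yields at least
\begin{align}
\frac{q^k}{\binom{N}{k}}\geq\left(\frac{2eN}{k}\right)^{k/2}\geq\binom{N}{\lceil m/2\rceil}\geq\binom{N}{\lfloor m/2\rfloor}
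\end{align}
words that agree pairwise in at most $m$ positions. Here we used $\binom{N}{t}\leq(eN/t)^t$, the growth of this bound for $t\leq N$, and $\lceil m/2\rceil\leq k/2$. Assign distinct words $w(U)$ to the sets $U$ of $\lceil m/2\rceil$ particles. Independently, assign distinct words $w'(V)$ to the sets $V$ of $\lfloor m/2\rfloor$ particles.

Each particle has the space $\mathbb{C}^2\otimes\mathbb{C}^{q+1}$, whose dimension is at most $12.7(N/k)^{3/2}+4\leq17(N/k)^{3/2}$. The second factor has the basis $\ket{0},\dots,\ket{q}$ and the Fourier transform $F$. With $1_U$ the indicator function of $U$, define
\begin{align}
\ket{X_U}&=\bigotimes_s\big(\ket{1_U(s)}\otimes\ket{w(U)_s}\big),\\
\ket{Y_V}&=\bigotimes_s\big(\ket{1-1_V(s)}\otimes F\ket{w'(V)_s}\big),\\
\ket{\psi}&=\sum_U\ket{X_U}+\epsilon\sum_V\beta_V\ket{Y_V},
\end{align}
where $\epsilon,\beta_V>0$ and normalization is omitted. Two $X$ branches overlap in at most $m$ particles, and so do two $Y$ branches. No entry of $F$ vanishes, so the overlap set of $X_U$ and $Y_V$ is the symmetric difference of $U$ and $V$. It also has at most $m$ elements. Hence $\ket{\psi}$ is a code state.

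Now let $|L|=m$ and $T=\bar L$. Split $L$ into disjoint sets $U_0$ and $V_0$ of the above sizes. Project each survivor $s$ onto the qubit spanned by $\ket{\uparrow}=\ket{0}\otimes\ket{w(U_0)_s}$ and $\ket{\downarrow}=\ket{1}\otimes\ket{0}$. No word contains the symbol $0$. An $X$ branch therefore passes only if $\ket{X_U^T}=\ket{\Uparrow}$, as is the case for $U_0$. Let $\ket{\xi}$ be the sum of $\ket{X_U^L}$ over the branches that pass. For the projected state, the right-hand side of~(\ref{eq:gme}) is $O(\epsilon^2)$, while
\begin{align}
\bra{\Uparrow}\rho_T\ket{\Downarrow}=\epsilon\gamma_L+O(\epsilon^2),\qquad
\gamma_L=\sum_V\beta_V\langle Y_V^T\ket{\Downarrow}\langle Y_V^L|\xi\rangle .
\end{align}

Consider the coefficient of $\beta_{V_0}$. Its first factor is nonzero because $V_0\cap T=\emptyset$. Its second factor is nonzero because $\langle Y_{V_0}^L|X_U^L\rangle\neq0$ holds exactly for $U=U_0$. Each $\gamma_L$ is thus a nonzero linear form in $\beta$, and we can choose positive $\beta_V$ for which none of these finitely many forms vanishes. For small $\epsilon$, inequality~(\ref{eq:gme}) fails for every $L$. Local projections preserve biseparability, so every $\rho_{\bar L}$ is genuinely multipartite entangled. \hfill$\square$

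Theorems~\ref{thm:lower} and~\ref{thm:upper}, with the trivial bound $d\geq2$ when $N\leq2m+3$, give
\begin{align}\label{eq:window}
\frac{N-1}{m+1}\leq d(N,m)\leq17\left(\frac{N}{m+1}\right)^{3/2},\qquad 2\leq m\leq N-2 .
\end{align}
For $m\geq1$, the local dimension can therefore stay bounded as $N$ grows if and only if $m/N$ stays bounded away from zero.

\textit{Qubits with large keys.---}Qubits become sufficient when the keys contain most of the particles.

\begin{theorem}\label{thm:qubits}
Strongly $m$-resistant states of $N$ qubits exist whenever
\begin{align}
0.7N+\log_{10}N+1\leq m\leq N-2 .
\end{align}
\end{theorem}

Small marginals of random states are known to be separable \cite{Aubrun}. We derive the variant that we need from the product expansion of Ref.~\cite{Braunstein}.

\medskip
\noindent\textit{Proof.} Put $n=N-m-1$. The hypothesis implies $2^N\geq32N\cdot10^n$ and $N\geq3n+1$. Let $\Pi$ project onto the bit strings of Hamming weight $|z|>n$, and let $\ket{\chi}=\sum_{|z|>n}g_z\ket{z}$ with independent standard complex Gaussians $g_z$. We first show that, with positive probability, all marginals $\chi_S=\Tr_{\bar S}\ket{\chi}\bra{\chi}$ with $|S|=n$ are fully separable.

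The mean $\mu_S=\Tr_{\bar S}\Pi$ is diagonal. Its entries are at least $2^{N-n-1}$, because $N-n\geq2n+1$. It is thus enough that $Q=\chi_S-\mu_S+2^{N-n-1}I$ be a nonnegative combination of product states. Any operator on $S$ has the expansion
\begin{align}
Q=6^{-n}\sum_{(\sigma_s)}\Tr[QW]\bigotimes_{s\in S}\frac{I+\sigma_s}{2},\qquad W=\bigotimes_{s\in S}(I+3\sigma_s),
\end{align}
where each $\sigma_s$ runs over $\pm\sigma_x,\pm\sigma_y,\pm\sigma_z$. In our case $\Tr[QW]=2^{N-1}+Z$, with $Z=\sum_i\lambda_i(\zeta_i-1)$. The $\zeta_i$ are independent exponential variables of mean one, and the $\lambda_i$ are the eigenvalues of $\Pi(W\otimes I)\Pi$. They satisfy $|\lambda_i|\leq4^n$ and $\sum_i\lambda_i^2\leq\Tr[(W\otimes I)^2]=10^n2^N$.

For $|u|\leq1/2$, the mean of $e^{-u(\zeta_i-1)}$ is $e^u/(1+u)\leq e^{u^2}$. Markov's inequality for $e^{-tZ}$ with $t=10^{-n}/4$ yields
\begin{align}
\Pr[Z<-2^{N-1}]\leq e^{-t2^{N-1}+t^210^n2^N}=\exp\left(-\frac{2^N}{16\cdot10^n}\right)\leq e^{-2N}.
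\end{align}
There are $\binom{N}{n}6^n\leq7^N<e^{2N}$ choices of $S$ and $W$. We can therefore fix a vector $\ket{\chi}$ with all $\chi_S$ fully separable and all $g_z\neq0$.

Now take $\ket{\psi}=\ket{0\cdots0}+\epsilon\ket{\chi}$. On $n$ qubits the cross terms vanish, since $\ket{\chi}$ contains no string of weight at most $n$. Hence $\rho_S=\ket{0\cdots0}\bra{0\cdots0}+\epsilon^2\chi_S$ is fully separable. On a set $T$ of $n+1$ qubits, the cross terms are $\epsilon g_{1_T}\ket{1\cdots1}\bra{0\cdots0}$ and its adjoint. The right-hand side of~(\ref{eq:gme}) is again $O(\epsilon^2)$, so the inequality fails for every $T$ when $\epsilon$ is small. \hfill$\square$

\medskip
\textit{Controllers with a veto.---}One may want two designated controllers to keep the individual power that they have in a GHZ state, while the other parties only need a quorum. The construction of Ref.~\cite{QA} realizes such patterns with up to exponentially many levels, and its efficiency is posed there as the main open question. In contrast to~(\ref{eq:window}), an exponential cost is unavoidable here.

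\begin{theorem}\label{thm:veto}
Let $1\leq h\leq N-3$. Suppose that the marginal $\rho_S$ of a pure state is entangled exactly when $S$ contains particles $1$ and $2$ and at least $h$ others. Then $\binom{d}{2}\geq\binom{N-2}{h}$. For $h=\lfloor N/2\rfloor-1$ this implies $d\geq2^{(N-1)/2}/\sqrt N$.
\end{theorem}

\noindent\textit{Proof.} The sets $\{1\}$ and $\{2\}$ are disjoint keys. For $i=1,2$, group the outcomes of the measurement~(\ref{eq:steer}) by $z=(x_s)_{s\geq3}$, and call the resulting operators $E^i_z$. Lemma~\ref{lem:keys} applies to every $s\geq3$. As in Eq.~(\ref{eq:product}), the $E_z^i$ are orthogonal projectors equal to $\prod_{s\geq3}E^{\{i\}}_{s,z_s}$. Applying~(\ref{eq:agree}) to one factor at a time gives $E^1_z\ket{\psi}=E^2_z\ket{\psi}=\ket{\Phi_z}\otimes\bigotimes_{s\geq3}\ket{z_s}$.

The operator $\ket{\Phi_z}\bra{\Phi_z}=E^1_z\rho_{\{1,2\}}E^1_z$ is separable, so $\ket{\Phi_z}$ is a product vector. Hence $\ket{\psi}$ has the form~(\ref{eq:code}), with orthonormal $\ket{v_x^1}$, orthonormal $\ket{v_x^2}$ and $R\leq d$.

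Let $L\subseteq\{3,\dots,N\}$. If $L$ lies in no overlap set, then~(\ref{eq:loss}) is fully separable. If $L\subseteq O(x,y)$, then the block $\bra{v_x^1v_x^2}\rho_{\bar L}\ket{v_y^1v_y^2}$ is nonzero, while the diagonal block of $\ket{v_y^1v_x^2}$ vanishes. The partial transpose on particle $1$ is then not positive. The hypothesis therefore forces every such set $L$ of size $N-2-h$ to lie in an overlap set, and forbids larger overlap sets. Each of these sets equals an overlap set, so $\binom{R}{2}\geq\binom{N-2}{h}$. Finally, the central binomial coefficient is at least $2^{N-2}/(N-1)$. \hfill$\square$

\medskip
\textit{Quantum and classical keys.---}Our lower bounds depend on the purity of the state. Mixed $m$-resistant qubit states exist for all $N$ and $m$ \cite{Quinta}. A mixed state, however, can be correlated with an outside agent, as in the classical encryption discussed in Ref.~\cite{GS}. Purity excludes such an agent.

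For pure states with $N\geq2m+4$, Theorem~\ref{thm:form} also shows that a ``delayed choice'' is always available. A key $A$ of $k$ particles can measure the orthonormal vectors $\ket{v_x^A}$. This reveals the branch and leaves the others in a product state. It can instead jointly measure the Fourier transforms of these vectors, which leaves $\sum_x\sqrt{p_x}\,e^{2\pi ilx/R}\ket{v_x^{\bar A}}$ for a uniformly random outcome $l$. The one-particle marginals of this state are $\sum_xp_x\ket{v_x^s}\bra{v_x^s}$. For $R\geq2$ they are not all pure, so every outcome unlocks entanglement.

\section{Conclusions}
The encryption of quantum correlations by control particles can tolerate loss, at a price in the number of levels. For $N\geq2m+4$, every suitable pure state is a superposition of product states that any $m+1$ particles can distinguish perfectly. This excludes loss-tolerant qubit states in that range. It also shows that order $N$ levels are optimal for deterministic decoding when $1\leq m<N/3$. If weak entanglement is acceptable, a bounded dimension suffices whenever $m$ is a fixed fraction of $N$.

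Two gaps remain. We have not determined the growth of $d(N,m)$ between the exponents $1$ and $3/2$ in Eq.~(\ref{eq:window}), although Theorems~\ref{thm:protocol} and~\ref{thm:lower} show that it is linear for every fixed $m\geq2$. We have also not decided whether qubits suffice at large $N$ when $m/N$ lies between $1/2$ and $0.7$.

\section{List of abbreviations}
\begin{itemize}
\item GHZ: Greenberger-Horne-Zeilinger.
\item LOCC: Local operations and classical communication.
\end{itemize}

\section{Declarations}
\begin{itemize}
\item \textbf{Availability of data and material.}\\
All results are analytical. No data or numerical computations were used.
\end{itemize}

\begin{thebibliography}{xx}
\bibitem{Scully} M. O. Scully and K. Dr\"uhl, Phys. Rev. A \textbf{25}, 2208 (1982).
\bibitem{Ma} X.-S. Ma, J. Kofler, and A. Zeilinger, Rev. Mod. Phys. \textbf{88}, 015005 (2016).
\bibitem{GS} M. Gessner and A. Smerzi, Encrypted quantum correlations: Delayed choice of quantum statistics and other applications, arXiv:1910.07806 (2019).
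\bibitem{Quinta} G. M. Quinta, R. Andr\'e, A. Burchardt, and K. \.Zyczkowski, Cut-resistant links and multipartite entanglement resistant to particle loss, Phys. Rev. A \textbf{100}, 062329 (2019).
\bibitem{Thapliyal} A. V. Thapliyal, Phys. Rev. A \textbf{59}, 3336 (1999).
\bibitem{Zhang} W. Zhang, Z. Han, F. Shi, and X. Zhang, New constructions of multipartite entanglement resistant to particle loss, arXiv:2505.06567 (2025).
\bibitem{Han} Z. Han, W. Zhang, and X. Zhang, A five-qubit 1-resistant graph state and stabilizer marginal certificates, arXiv:2606.08561 (2026).
\bibitem{QA} G. M. Quinta and R. Andr\'e, Genuinely multipartite entangled qudits: one rule to link them all, arXiv:2610.33160 (2026).
\bibitem{Cleve} R. Cleve, D. Gottesman, and H.-K. Lo, Phys. Rev. Lett. \textbf{83}, 648 (1999).
\bibitem{Khanian} Z. Khanian et al., Entanglement sharing schemes, arXiv:2509.21462 (2025).
\bibitem{Hayashi} M. Hayashi and L. Chen, Weaker entanglement guarantees stronger entanglement, arXiv:1102.0439 (2011).
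\bibitem{HJW} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{Plotkin} M. Plotkin, IRE Trans. Inf. Theory \textbf{6}, 445 (1960).
\bibitem{Welch} L. R. Welch, IEEE Trans. Inf. Theory \textbf{20}, 397 (1974).
\bibitem{Katona} G. O. H. Katona, A. Sali, and K.-D. Schewe, Codes that attain minimum distance in every possible direction, Cent. Eur. J. Math. \textbf{6}, 1 (2008).
\bibitem{Chee} Y. M. Chee, H. Zhang, and X. Zhang, IEEE Trans. Inf. Theory \textbf{61}, 812 (2015); arXiv:1906.06070.
\bibitem{Vedral} V. Vedral and M. B. Plenio, Phys. Rev. A \textbf{57}, 1619 (1998).
\bibitem{Cascudo} I. Cascudo, R. Cramer, and C. Xing, IEEE Trans. Inf. Theory \textbf{59}, 5600 (2013). The first bound of this kind is due to J. Kilian and N. Nisan (unpublished).
\bibitem{Renyi} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. \textbf{54}, 122203 (2013).
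\bibitem{Sali} A. Sali and L. Sz\'ekely, On the existence of Armstrong instances with bounded domains, Lect. Notes Comput. Sci. \textbf{4932}, 151 (2008).
\bibitem{Plesch} M. Plesch and V. Bu\v{z}ek, Phys. Rev. A \textbf{67}, 012322 (2003).
\bibitem{Guhne} O. G\"uhne and M. Seevinck, New J. Phys. \textbf{12}, 053002 (2010).
\bibitem{Gilbert} E. N. Gilbert, Bell Syst. Tech. J. \textbf{31}, 504 (1952).
\bibitem{Aubrun} G. Aubrun, S. J. Szarek, and D. Ye, Commun. Pure Appl. Math. \textbf{67}, 129 (2014).
\bibitem{Braunstein} S. L. Braunstein, C. M. Caves, R. Jozsa, N. Linden, S. Popescu, and R. Schack, Phys. Rev. Lett. \textbf{83}, 1054 (1999).
\end{thebibliography}
\end{document}
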